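# Reducing the quantum Big-$M$ problem to an optimal constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many quantum optimizers accept a constrained problem only after it is recast as a quadratic unconstrained binary optimization (QUBO). The penalty terms then take up most of the available energy scale and shrink the normalized spectral gap $\Delta$. This is the quantum Big-$M$ problem. Current recipes set the penalty weight to about the distance $R$ between classical upper and lower bounds on the optimum, but the width of the spectrum still exceeds $R$ by a factor that grows with the instance. We show that ancilla qubits reduce this factor to a universal constant, and we determine the constant. For every $\varepsilon>0$, a polynomial-time translator produces exact reformulations of width at most $(\kappa+\varepsilon)R$ for arbitrary linear constraints, where $\kappa=\pi/(\pi-2)\approx2.752$. No efficient translator that preserves objective values achieves a constant below $\kappa$ unless $\mathsf P=\mathsf{NP}$. Without ancillas, a factor $\Omega(n^2)$ can be unavoidable on $n$ variables. A second translator attains a larger constant with a near-linear number of qubits and also preserves the quality of approximate solutions. Both come with lower bounds on $\Delta$.

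## I. Introduction

Quantum annealing, imaginary-time evolution and many variational algorithms approach combinatorial optimization by searching for the ground state of an Ising Hamiltonian. Their native input is therefore a QUBO. Most problems of interest have constraints, which a translator turns into penalty terms with a weight $M$. The weight must be large enough that no infeasible point undercuts the optimum.

A physical device has a bounded energy range, so large penalties leave little of it for the objective. Alessandroni *et al.* [1] formalized this as the quantum Big-$M$ problem and proposed the normalized spectral gap as its measure. They proved that finding the optimal $M$ is NP-hard and that the gap decays as $O(1/M)$. They also gave an efficient recipe for $M$, based on a feasible point and a semidefinite programming (SDP) relaxation, and showed numerically that it enlarges the gap. Related SDP penalties appear in the work of Lasserre [2] and of Gusmeroli and Wiegele [3].

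Later work calibrates $M$ for Gibbs samplers [4], derives exact penalties for cardinality constraints [5], and lowers coefficients by means including Lagrange multipliers [6, 7]. Yang [8] bounds the annealing gap lost to hardware rescaling. Constraint-preserving drivers avoid penalties for structured constraints, but need additional non-Ising couplings [9]. To our knowledge, no general QUBO translator has been shown to need an energy scale that is independent of the constraints. Nor is it known how small that scale can be.

Here we answer both questions. We first show that no choice of weights or multipliers on the original variables gives a bounded overhead. We then construct a translator with ancillas whose overhead is arbitrarily close to $\pi/(\pi-2)$, and prove that this constant is optimal. Finally, we obtain a constant overhead with near-linearly many qubits.

Our tools come from the theory of probabilistically checkable proofs (PCPs). Khanna *et al.* [10] already used PCPs to encode the objective of one optimization problem in another, with one proof for each of polynomially many thresholds. We use PCPs of proximity [11–14] to certify binary digits, which handles exponentially large objectives and keeps their values exact. The sharp constant builds on the hardness reduction of Briët, Regev and Saket for the little Grothendieck problem [15, 16], and on Nesterov's analysis of SDP rounding [17]. That reduction only separates two ranges of optimal values. The main work below is to turn it into an exact, gapped encoding of a whole objective function without losing its constant.

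## II. Results

*Energy overhead of a reformulation—.* As in Ref. [1], we consider
$$
\operatorname*{minimize}_{x\in\{0,1\}^n}\ f(x)=x^tQx\quad\text{subject to}\quad Ax=b, \tag{P}
$$
with integer $Q$, $A$ and $b$, and optimal value $f^*$. The translator also receives a feasible point $x_{\rm feas}$ and an integer lower bound $L\le f^*$. We set
$$
U=f(x_{\rm feas}),\qquad R=U-L,
$$
and assume $R\ge1$, since otherwise $x_{\rm feas}$ is already optimal. Let $s\ge n$ be the bit length of the input, with matrices stored sparsely. A point is *admissible* if it is feasible and $f(x)\le U$. We write $\delta^*$ for the difference between the two lowest feasible objective values, with $\delta^*=\infty$ if there is only one.

A reformulation is a quadratic polynomial $H$ with rational coefficients on states $\xi\in\{0,1\}^N$, whose first $n$ bits are $x$. We identify it with its Ising Hamiltonian. We call it *faithful* if

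1. every admissible $x$ extends to a state of energy $f(x)$, and
2. the ground energy is $f^*$, and the $x$-part of every ground state is optimal for (P).

Exact reformulations by penalties that vanish on feasible points are faithful. This includes the standard choice $f+MH_{\rm c}$ with $H_{\rm c}=\|Ax-b\|^2$, augmented Lagrangians, and the usual gadgets with auxiliary variables.

Let $E_0<E_1$ be the two lowest distinct energies of $H$, and let $E_{\max}$ be the highest. The spectral width and the normalized gap are
$$
W=E_{\max}-E_0,\qquad \Delta=\frac{E_1-E_0}{W}. \tag{1}
$$
We call $W/R$ the *overhead*. The recipe of Ref. [1] takes an SDP lower bound $f_{\rm unc}$ on the unconstrained minimum of $f$ and a margin $\delta>0$, and sets $M_{\rm SDP}=U-f_{\rm unc}+\delta$. It corresponds to $L=\lceil f_{\rm unc}\rceil$. Its overhead is unbounded, and better tuning cannot change this.

**Observation 1:** *(i) The reformulation with $M_{\rm SDP}$ has $1/\Delta\ge W/\delta^*$ and $W\ge(\|H_{\rm c}\|-1)R$, where $\|H_{\rm c}\|\ge\frac14\sum_{ij}A_{ij}^2$.*

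*(ii) For every $R\ge1$ and every $n$ divisible by 4, there is an instance with $n+1$ variables and $\delta^*=1$ on which every faithful reformulation without ancillas has $1/\Delta\ge W\ge n^2R/32$.*

*Proof.* (i) All feasible values lie in the spectrum, so $E_1-E_0\le\delta^*$. A maximizer of $H_{\rm c}$ has energy at least $f_{\rm unc}+M_{\rm SDP}\|H_{\rm c}\|$, while $E_0\le f_{\rm unc}+M_{\rm SDP}$ and $M_{\rm SDP}\ge R$. For uniformly random $x$, the mean of $H_{\rm c}$ is at least $\sum_i\operatorname{Var}(Ax)_i=\frac14\sum_{ij}A_{ij}^2$.

(ii) Minimize $x_{n+1}+R\sum_{i<j\le n/2}x_ix_j$ subject to $\sum_{i\le n}x_i=2$, with $L=0$ and $U=R$. The values 0 and 1 are admissible, so $1/\Delta\ge W$. Fix $x_{n+1}=0$ and average $H$ over permutations within each half of the other variables. This gives a polynomial $h$ of degree at most two in the two Hamming weights, with $h(2,0)=R$ and $h(1,1)=h(0,2)=0$. Its second derivative along $(1,-1)$ is thus the constant $R$. Hence
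$$
2W\ge h(\tfrac n2,0)-2h(\tfrac n4,\tfrac n4)+h(0,\tfrac n2)=Rn^2/16.\qquad\square
$$

For example, the overhead of $M_{\rm SDP}$ is $\Omega(n)$ whenever each variable occurs in a constraint. It is $\Omega(n^2)$ for a cardinality constraint on all variables.

*The optimal overhead—.* Our main result removes the dependence on the constraints. Throughout,
$$
\kappa=\frac{1}{1-2/\pi}=\frac{\pi}{\pi-2}=2.7519\ldots
$$

**Observation 2:** *For every fixed $\varepsilon>0$, a deterministic polynomial-time algorithm maps each instance of (P) to a faithful reformulation with*
$$
W\le(\kappa+\varepsilon)R,\qquad
\frac1\Delta\le\max\Big\{(\kappa+\varepsilon)\frac{R}{\delta^*},\ \operatorname{poly}(s)\Big\}. \tag{2}
$$
*The polynomial depends only on $\varepsilon$.*

The proof is in Secs. IV C and IV D. It divides $[L,U]$ into a large but constant number of windows. One term of the Hamiltonian, of width about $\kappa R$, charges for the window that contains $f(x)$. The remaining terms, of width at most $\varepsilon R$, charge for the position inside that window and tie both charges to the same admissible point.

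The bound on $W$ holds for every instance. Once $R/\delta^*$ exceeds the polynomial in Eq. (2), the gap is larger than that of $M_{\rm SDP}$ by a factor of at least $(\|H_{\rm c}\|-1)/(\kappa+\varepsilon)$. In this regime, on the instances of Observation 1(ii), it beats every faithful ancilla-free reformulation by a factor $\Omega(n^2)$. This includes the one with the optimal weight. Moreover, $L$ need only bound the *constrained* optimum, so any stronger relaxation can be used to reduce $R$.

The constant cannot be improved.

**Observation 3:** *Let $\varepsilon>0$. Unless $\mathsf P=\mathsf{NP}$, no deterministic polynomial-time translator with faithful outputs guarantees either*
$$
W\le(\kappa-\varepsilon)R+\operatorname{poly}(s)\qquad\text{or}\qquad
\frac1\Delta\le(\kappa-\varepsilon)\frac R{\delta^*}+\operatorname{poly}(s).
$$
*This holds even for set partitioning problems.*

The proof, in Sec. IV E, assumes nothing about the form of the penalties or the use of ancillas.

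*Near-linear size and approximate solvers—.* The degree of the polynomial in Eq. (2) grows as $\varepsilon$ decreases. A larger constant allows a much smaller reformulation.

**Observation 4:** *There are an absolute constant $C$ and a deterministic polynomial-time translator whose outputs are faithful and satisfy*
$$
N\le s\operatorname{polylog}s,\qquad W\le CR,\qquad
\frac1\Delta\le\max\Big\{C\frac R{\delta^*},\ s\operatorname{polylog}s\Big\}. \tag{3}
$$
*From any state $\xi$ one can compute, in polynomial time, a feasible point $\tilde x$ with $f(\tilde x)\le H(\xi)$. Conversely, if (P) has a unique optimum, every faithful reformulation has $1/\Delta\ge n/4$.*

We prove this in Sec. IV B. Consider sparse instances, with $s\le n\operatorname{polylog}n$, in which each variable occurs in a constraint. With $M_{\rm SDP}$, the inverse gap is at least of the order of the *product* of $n$ and $R/\delta^*$. Equation (3) replaces the product by the *maximum*, up to logarithms. If $R/\delta^*=\Theta(n)$, the inverse gap drops from $\Omega(n^2)$ to $n\operatorname{polylog}n$. For a unique optimum this is best possible up to logarithms.

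The decoding statement covers approximate solvers with any output distribution. A solver whose mean energy is at most $E_0+\epsilon W$ yields feasible points with mean objective at most $f^*+C\epsilon R$. No calibration to the temperature of the solver is needed.

## III. Discussion

Measured by the spectral width, the worst-case cost of enforcing constraints with an efficient faithful translator is the factor $\pi/(\pi-2)$, assuming $\mathsf P\ne\mathsf{NP}$. It does not depend on the number of constraints, their density or the size of their coefficients. The standard reformulation is more costly because one violated constraint must outweigh the objective, while many can be violated at once. In our reformulations, a state can substantially understate its objective value only by incurring a constant fraction of the largest value of some penalty.

The results are asymptotic, and we report no numerics. The qubit counts and the constant $C$ inherit large constants from PCP constructions, so we do not propose these translators for present devices. As in Ref. [1], $\Delta$ is the gap of the problem Hamiltonian and measures the energy resolution that a solver needs. We do not bound the minimum gap along an annealing path, a mixing time or the total run-time. The ancillas may make these worse, and they may make the ground space degenerate.

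It remains open whether overhead $\kappa+\varepsilon$ is compatible with near-linear size. It would also be useful to find small encodings with bounded overhead for structured constraints, such as those of assignment problems.

## IV. Methods

### A. Certifying registers at constant energy cost

Two strings are *$\theta$-close* if they differ in at most a fraction $\theta$ of their positions. We use two known results.

*Codes* [18]. There are a constant $\eta_0>0$ and efficiently constructible systematic codes $\operatorname{Enc}:\{0,1\}^n\to\{0,1\}^{n'}$ with $n'=O(n)$ and encoding circuits of size $O(n)$. A polynomial-time decoder recovers $x$ from any string that is $\eta_0$-close to $\operatorname{Enc}(x)$.

*PCPs of proximity* ([14, Theorem 1] applied to circuit evaluation, building on [11–13]). For every $\theta>0$ there are a constant $q$ and a polynomial-time algorithm that maps a Boolean circuit of size $T$ to a list of $T\operatorname{polylog}T$ checks. Each check is a predicate of $q$ bits, taken from the input of the circuit and from a proof string of length $T\operatorname{polylog}T$. An accepted input has a proof that passes all checks. If the input is not $\theta$-close to any accepted input, every proof fails at least half of the checks.

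Fix $\eta=2^{-13}$. Suppose that the state contains, besides $x$, some bit strings $w_j$, which we call *registers*. Each register has a predicate $\varphi_j(x,w_j)$ describing its intended content, and $p$ of the registers are declared *protected*. Suppose that a given circuit of size at most $T$ evaluates admissibility and all the $\varphi_j$. Suppose also that $T$ is at least $n$ times the length of each protected register.

**Lemma 1.** *There are an absolute constant $c>0$ and a number $\Lambda\le(p+1)T\operatorname{polylog}T$ with the following property. In polynomial time one can construct quadratic functions $P_{\rm all}$ and $P_j$, one $P_j$ for each protected register, on at most $\Lambda$ bits and with values in $[0,1]$. There is also a polynomial-time map $\xi\mapsto\hat x\in\{0,1\}^n$, and:*

*(a) If $x$ is admissible and all $\varphi_j(x,w_j)$ hold, the other bits can be set so that $P_{\rm all}=0$.*

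*(b) If $P_{\rm all}=0$, then $x$ is admissible, all $\varphi_j(x,w_j)$ hold, all $P_j$ vanish, and $\hat x=x$. Otherwise $P_{\rm all}\ge1/\Lambda$.*

*(c) If $P_j<c$, then $\hat x$ is admissible and $w_j$ is $\eta$-close to a string $w$ satisfying $\varphi_j(\hat x,w)$.*

For a one-bit register, the conclusion of (c) means that $\varphi_j(\hat x,w_j)$ itself holds.

*Proof.* Add a string $y$ of $n'$ bits and let $\hat x$ be its decoding, chosen arbitrarily if the decoder fails. For a protected register of length $l$, form the string consisting of $l$ copies of $y$ followed by $n'$ copies of $w_j$. All copies refer to the same physical bits.

A circuit of size $O(T)$ accepts exactly the strings of this form in which $y=\operatorname{Enc}(x')$ for an admissible $x'$ with $\varphi_j(x',w_j)$ true. Apply the PCP of proximity to this circuit with $\theta=\frac12\min\{\eta,\eta_0\}$, using fresh proof bits. If fewer than half of its checks fail, there are an admissible $x'$ and a string $w$ satisfying $\varphi_j(x',w)$ such that $y$ is $\eta_0$-close to $\operatorname{Enc}(x')$ and $w_j$ is $\eta$-close to $w$. In particular $\hat x=x'$.

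Next take a circuit of size $O(T)$ that verifies $y=\operatorname{Enc}(x)$, the admissibility of $x$, and all $\varphi_j(x,w_j)$. Add a bit for each wire, a check for each gate, and a check that the output is 1. We may assume that every check reads $q\ge3$ bits.

It remains to make the checks quadratic. For each pattern rejected by a check, let $t$ be the number of the $q$ positions that agree with the pattern. This is an affine function of the state. With fresh bits $a_1,\dots,a_{q-1}$, form the term
$$
(t-a_1-\dots-a_{q-1})^2 .
$$
It can be made zero if $t<q$, and it is at least 1 if $t=q$. Summing over the rejected patterns gives a penalty with integer values in $[0,2^qq^2]$, which can vanish exactly when the check passes.

Let $P_j$ be the average of these penalties over the checks of register $j$, divided by $2^qq^2$. Define $P_{\rm all}$ in the same way from all checks together, including the gate checks. Then (a) and (b) hold by construction, and (c) holds with $c=1/(2^{q+1}q^2)$. $\square$

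### B. The near-linear translator

We prove Observation 4. Let $\ell=\lfloor\log_2R\rfloor+1$, so that $R<2^\ell\le2R$. Introduce one-bit registers $v_0,\dots,v_{\ell-1}$, where $v_j$ is intended to be the $j$th binary digit of $f(x)-L$. Admissibility and these digits are computed by adding numbers of total length $O(s)$. Adding them in order of increasing length, with the two signs treated separately, gives $T\le s\operatorname{polylog}s$.

Protect the top $p=\min\{\ell,\lceil C'\log_2s\rceil\}$ digits and put $h=\ell-p$. Then $\Lambda\le s\operatorname{polylog}s$. For a large enough constant $C'$ we have $s^{C'}\ge4\Lambda$, and hence $2^h-1\le R/(2\Lambda)$. Define
$$
H=L+\sum_{j=0}^{\ell-1}2^jv_j+\frac1c\sum_{j=h}^{\ell-1}2^jP_j+RP_{\rm all}. \tag{4}
$$
All energies lie between $L$ and $L+CR$, with $C=3+2/c$.

Let $\tilde x=\hat x$ if $\hat x$ is admissible, and $\tilde x=x_{\rm feas}$ otherwise. For a protected digit, $v_j+P_j/c$ is at least the $j$th digit of $f(\tilde x)-L$. Indeed, either $P_j/c\ge1$, or Lemma 1(c) shows that $\tilde x=\hat x$ and that $v_j$ equals this digit. If $P_{\rm all}\neq0$, it follows that
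$$
H\ge f(\tilde x)-(2^h-1)+\frac R\Lambda\ge f(\tilde x)+\frac{R}{2\Lambda}.
$$
If $P_{\rm all}=0$, then $\tilde x=x$ is admissible and $H=f(x)$. Every admissible $x$ has such a state. So $H$ is faithful, $f(\tilde x)\le H(\xi)$ for all states, and $E_1-E_0\ge\min\{\delta^*,R/(2\Lambda)\}$. This proves Eq. (3).

For the converse we use a symmetrization argument in the style of Nisan and Szegedy [19]. Start from a ground state and flip each bit of $x$ independently with probability $t$. The mean energy $e(t)$ is a polynomial of degree at most two that maps $[0,1]$ into $[E_0,E_{\max}]$. If the optimum is unique, each single flip costs at least $E_1-E_0$. Therefore
$$
n(E_1-E_0)\le e'(0)=4e(\tfrac12)-3e(0)-e(1)\le4W.\qquad\square
$$

### C. A Hamiltonian for the leading part of the objective

Fix an integer $K\ge1$. For admissible $x$, division with remainder gives
$$
K\,(f(x)-L)=k(x)R+\rho(x),\qquad 0\le k(x)\le K,\quad0\le\rho(x)<R. \tag{5}
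$$
We call $k(x)$ the *window* of $x$. Let $k^*$ be the window of the optimal points. No admissible point has a smaller window.

We represent each window by a linear subspace. The next lemma restates the reduction of Ref. [15] in the form we need, and is proved in Supplementary Information A. Expectations over finite sets are uniform.

**Lemma 2.** *For every $\tau\in(0,1)$ there is an integer $D$ such that every language in $\mathsf{NP}$ has a polynomial-time reduction of the following kind. The output is a set $\mathcal V$ and a subspace $\mathcal A$ of arrays $a=(a_u)_{u\in\mathcal V}$ with $a_u\in\mathbb R^D$, given by homogeneous equations with coefficients in $\{0,\pm1\}$. For a yes-instance, $\mathcal A$ contains an array of standard basis vectors. For a no-instance, every $a\in\mathcal A$ with $\mathbb E_u\|a_u\|_2^2\le1$ satisfies $\Pr_u[\|a_u\|_\infty>\tau]\le\tau$.*

Set $\tau=1/(324K^3)$. For $k=0,\dots,K$, apply Lemma 2 to the statement "some admissible point has window $k$", obtaining $\mathcal V_k$ and $\mathcal A_k$. Let
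$$
\Omega=\prod_{k=0}^K\big(\mathcal V_k\times\{\pm1\}^D\big),
$$
and write the coordinates of $\omega\in\Omega$ as $\omega_k=(u_k,\sigma_k)$. Since $K$ is constant, $|\Omega|\le\operatorname{poly}(s)$. Give $\mathbb R^\Omega$ the inner product $\langle g,g'\rangle=\mathbb E_\omega\, g(\omega)g'(\omega)$, and define
$$
V_k=\{\,\omega\mapsto a_{u_k}\cdot\sigma_k\ :\ a\in\mathcal A_k\}.
$$
The function associated with $a$ has squared norm $\mathbb E_u\|a_u\|_2^2$. Functions in $V_k$ have mean zero and depend only on $\omega_k$, so the spaces $V_k$ are mutually orthogonal. Their orthogonal projectors $\Pi_k$ are rational and computable in polynomial time.

Introduce one spin $z(\omega)\in\{\pm1\}$ for each $\omega\in\Omega$, and put
$$
\nu_k=\|\Pi_kz\|^2,\qquad r=1-\sum_k\nu_k\ge0.
$$
Choose a rational $\kappa'\in[\kappa,\kappa+1/K]$ and define the quadratic function
$$
S(z)=\kappa'r+\sum_{k=0}^K\frac kK\,\nu_k . \tag{6}
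$$
It is a convex combination of numbers in $[0,\kappa']$, so $0\le S\le\kappa'$. The objective and the penalty act on orthogonal subspaces, which is why their ranges do not add.

**Lemma 3.** *(a) If some admissible point has window $k$, then $V_k$ contains a spin configuration. Every spin configuration in $V_k$ has $S=k/K$.*

*(b) Every spin configuration has $S\ge(k^*-1)/K$.*

*(c) Suppose that $z$ is $\eta$-close to a $\pm1$-valued function of $\omega_k$ with mean zero, and let $d=1-\nu_k$. Then $S(z)\ge k/K+d/32$. Moreover, either $d=0$ or $d\ge1/\operatorname{poly}(s)$.*

Part (b) holds everywhere but has an additive error. Part (c) has no error and will make the reformulation exact. It is a stability statement in the spirit of the Friedgut–Kalai–Naor theorem [20].

*Proof.* (a) An array of standard basis vectors defines a $\pm1$-valued function. Any spin configuration in $V_k$ has $\nu_k=1$.

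(b) We first record a Gaussian inequality. If $Z$ is standard normal and $Y\in\{\pm1\}$ is jointly distributed with it, then
$$
\mathbb E[YZ]\le\sqrt{(2/\pi)\operatorname{Var}Y}. \tag{7}
$$
For constant $Y$ this is trivial. Otherwise choose $t$ with $\Pr[Y=1]=\Pr[Z>t]$. Then
$$
\mathbb E[YZ]=2\,\mathbb E[Z\,1_{Y=1}]\le2\,\mathbb E[Z\,1_{Z>t}]=\sqrt{2/\pi}\,e^{-t^2/2}.
$$
Also $(\mathbb EY)^2=\Pr[|Z|\le|t|]^2$ is the Gaussian measure of a square contained in the disc of radius $\sqrt2|t|$. That disc has measure $1-e^{-t^2}$. Thus $\operatorname{Var}Y\ge e^{-t^2}$, which proves Eq. (7).

Let $\nu=\sum_{k<k^*}\nu_k$. We claim that
$$
\sqrt\nu\le\sqrt{(2/\pi)(r+\nu)}+\theta,\qquad \theta=\tau+\sqrt{K\tau}\le\frac1{9K}. \tag{8}
$$
Assume $\nu>0$ and consider the unit vector $g=\nu^{-1/2}\sum_{k<k^*}\Pi_kz$. It satisfies $\langle z,g\rangle=\sqrt\nu$ and has the form
$$
g(\omega)=\sum_{k<k^*}a^{(k)}_{u_k}\cdot\sigma_k,\qquad a^{(k)}\in\mathcal A_k,\qquad\sum_{k<k^*}\mathbb E_u\|a^{(k)}_u\|_2^2=1 .
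$$
Condition on the information $\mathcal G$ consisting of all the $u_k$ and of the $\sigma_k$ with $k\ge k^*$. Then $g$ is a weighted sum of independent signs. Its conditional variance $\beta^2$ satisfies $\mathbb E\beta^2=1$.

The windows below $k^*$ are empty. By Lemma 2, all weights have modulus at most $\tau$ outside a $\mathcal G$-measurable event of probability at most $K\tau$. By Cauchy–Schwarz, that event contributes at most $\sqrt{K\tau}$ to $\langle z,g\rangle$.

Outside this event we use Goldstein's mean central limit theorem [21]. For independent centered variables $X_i$ with total variance $\beta^2>0$, it bounds the Wasserstein-1 distance between $\sum_iX_i/\beta$ and a standard normal by $\sum_i\mathbb E|X_i|^3/\beta^3$. Here the bound is at most $\tau/\beta$. We can therefore couple the signs to a standard normal $Z$ so that $\mathbb E[\,|g-\beta Z|\mid\mathcal G]\le\tau$. Equation (7) gives
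$$
\mathbb E[zg\mid\mathcal G]\le\beta\sqrt{(2/\pi)\operatorname{Var}(z\mid\mathcal G)}+\tau,
$$
which also holds when $\beta=0$. For $k\ge k^*$, the functions in $V_k$ are $\mathcal G$-measurable. Hence
$$
\mathbb E\operatorname{Var}(z\mid\mathcal G)=1-\|\mathbb E[z\mid\mathcal G]\|^2\le1-\sum_{k\ge k^*}\nu_k=r+\nu .
$$
Averaging over $\mathcal G$ and applying Cauchy–Schwarz proves Eq. (8).

Squaring Eq. (8) gives $\nu\le(2/\pi)(r+\nu)+3\theta$. Equivalently, $\kappa r\ge r+\nu-3\kappa\theta$, and $3\kappa\theta\le1/K$. Since $k^*\le K$,
$$
S\ge r+\nu-\frac1K+\frac{k^*}K(1-r-\nu)\ge\frac{k^*-1}K .
$$

(c) Let $\mu$ be the average of $z$ over $\omega_k$, viewed as a function of the other coordinates. Then $|\mu|\le1$, and the hypothesis gives $\mathbb E|\mu|\le2\eta$. For $j\neq k$, the space $V_j$ consists of mean-zero functions of those coordinates, so
$$
\sum_{j\ne k}\nu_j\le\operatorname{Var}\mu . \tag{9}
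$$
Obtain $z'$ and $\mu'$ by resampling all coordinates except $\omega_k$. Then $\mu'$ is an independent copy of $\mu$. Because $z-z'\in\{0,\pm2\}$,
$$
\mathbb E|\mu-\mu'|\le\mathbb E|z-z'|=\tfrac12\mathbb E(z-z')^2=1-\|\mathbb E[z\mid\omega_k]\|^2\le d. \tag{10}
$$

Let $\alpha=\Pr[|\mu|>1/8]$. Markov's inequality gives $\alpha\le16\eta=1/512$ and $\Pr[|\mu|\le1/16]\ge1/2$. With probability at least $\alpha$, one of $|\mu|,|\mu'|$ exceeds $1/8$ while the other is at most $1/16$. Thus $\mathbb E|\mu-\mu'|\ge\alpha/16$. Unless both moduli exceed $1/8$, we have $|\mu-\mu'|\le9/8$. Consequently
$$
2\operatorname{Var}\mu=\mathbb E(\mu-\mu')^2\le\tfrac98\,\mathbb E|\mu-\mu'|+4\alpha^2\le\big(\tfrac98+64\alpha\big)\mathbb E|\mu-\mu'|\le\tfrac54\,d,
$$
where the last step uses Eq. (10). By Eq. (9), $r=d-\sum_{j\ne k}\nu_j\ge3d/8$. Since $\kappa>11/4$,
$$
S\ge\frac{3\kappa}8\,d+\frac kK(1-d)\ge\frac kK+\frac d{32}.
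$$

Finally, $V_k$ is the kernel of an integer matrix $B$ with polynomially many rows and entries bounded in terms of $D$. Its rows express three conditions: the function depends only on $\omega_k$; for each $u_k$, its Fourier coefficients in $\sigma_k$ vanish outside degree one; and the degree-one coefficients obey the equations of $\mathcal A_k$. If $z\notin V_k$, then $Bz$ is a nonzero integer vector. Hence $d=\|z-\Pi_kz\|^2\ge1/(|\Omega|\,\|B\|_{\rm op}^2)\ge1/\operatorname{poly}(s)$. $\square$

### D. The translator with optimal overhead

We prove Observation 2. With $\ell$ as in Sec. IV B, apply Lemma 1 to the following registers, all protected:

- bits $v_0,\dots,v_{\ell-1}$, intended to be the binary digits of $\rho(x)$;
- the spin register $z$, with the predicate "$z$ depends only on $\omega_{k(x)}$ and has mean zero".

Here $T$ and $\Lambda$ are polynomial in $s$. The constant $c$ does not depend on $K$, because $\eta$ does not. Write $P_z$ for the penalty of the spin register and define
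$$
H=L+R\,S(z)+\frac1K\sum_{j=0}^{\ell-1}2^j\Big(v_j+\frac{P_j}c\Big)+\frac RK\Big(P_{\rm all}+\frac{3P_z}c\Big). \tag{11}
$$
Every term after $L$ is nonnegative, and $2^\ell\le2R$. Therefore
$$
W\le\Big(\kappa+\frac{4+5/c}{K}\Big)R ,
$$
which is at most $(\kappa+\varepsilon)R$ for $K=\lceil(4+5/c)/\varepsilon\rceil$.

Let $x$ be admissible. Choose a spin configuration $z\in V_{k(x)}$ by Lemma 3(a), and set the digits correctly. All predicates hold, so Lemma 1 gives a state on which all the penalties $P$ vanish. By Eq. (5), its energy is $L+Rk(x)/K+\rho(x)/K=f(x)$.

Now take an arbitrary state. If $P_z\ge c$, Lemma 3(b) gives
$$
H\ge L+\frac{(k^*-1)R}K+\frac{3R}K>f^*+\frac RK,
$$
because $f^*<L+(k^*+1)R/K$.

If $P_z<c$, then $\hat x$ is admissible by Lemma 1(c), and $z$ satisfies the hypothesis of Lemma 3(c) with $k=k(\hat x)$. As in Sec. IV B, each $v_j+P_j/c$ is at least the $j$th digit of $\rho(\hat x)$. Hence
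$$
H\ge f(\hat x)+\frac{R}{32}\,d+\frac RK\,P_{\rm all}.
$$
If $d=P_{\rm all}=0$, then $x=\hat x$, the digits are correct, $z\in V_{k(x)}$, and $H=f(x)$ exactly. Otherwise Lemmas 1(b) and 3(c) give $H\ge f^*+R/\operatorname{poly}(s)$.

So every state either has an admissible $x$-part and energy $f(x)$, or has energy at least $f^*+R/\operatorname{poly}(s)$. The reformulation is therefore faithful, and $E_1-E_0\ge\min\{\delta^*,R/\operatorname{poly}(s)\}$. Together with the bound on $W$, this proves Eq. (2). $\square$

### E. On the hardness of a smaller overhead

A reformulation with a narrow spectrum would let a classical algorithm estimate $f^*$ too well. Nesterov [17] showed that an SDP locates the ground energy within $(\pi/2-1)W$. We need the constant $1-2/\pi$. To obtain it, we treat the remainder in his argument with a sine transformation of the kind used by Krivine [22].

**Lemma 4.** *For every quadratic $H$ with rational coefficients there is a number $\hat E$, computable to additive error 1 in deterministic polynomial time, with $E_0\le\hat E\le E_0+W/\kappa+1$.*

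*Proof.* With one extra spin, the energies of $H$ are the values of $\sigma^tJ\sigma$ on $\{\pm1\}^{N+1}$ for a symmetric matrix $J$. A *correlation matrix* is a positive semidefinite matrix with unit diagonal. By semidefinite programming, find a correlation matrix $X$ with $\operatorname{Tr}(JX)\le E_0+1$. Below, functions act on matrices entrywise.

For any correlation matrix $Y$, the signs of a centered Gaussian vector with covariance $Y$ have second moments $\frac2\pi\arcsin Y$ [23]. Thus $\frac2\pi\operatorname{Tr}(J\arcsin Y)$ is an average of energies and lies in $[E_0,E_{\max}]$. Set $\hat E=\frac2\pi\operatorname{Tr}(J\arcsin X)$, so that $\hat E\ge E_0$.

Consider the function
$$
G(t)=\sin\big(\kappa(\arcsin t-t)\big). \tag{12}
$$
Since $\kappa(\pi/2-1)=\pi/2$, the argument of the sine increases from $-\pi/2$ to $\pi/2$ on $[-1,1]$. Hence $G(1)=1$ and $\arcsin t=t+\kappa^{-1}\arcsin G(t)$.

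Supplementary Information B shows that the Taylor coefficients of $G$ are nonnegative. They then sum to $G(1)=1$, and the Schur product theorem shows that $G(X)$ is a correlation matrix. Therefore
$$
\hat E=\frac2\pi\operatorname{Tr}(JX)+\frac1\kappa\cdot\frac2\pi\operatorname{Tr}\big(J\arcsin G(X)\big)\le\frac2\pi(E_0+1)+\frac{E_{\max}}\kappa .
$$
The claim follows from $2/\pi+1/\kappa=1$. $\square$

We now prove Observation 3. Take an instance of exact cover by three-element sets $F_1,\dots,F_m$, which is NP-complete [24]. Consider
$$
\operatorname*{minimize}_{x\in\{0,1\}^m,\ y,y'\in\{0,1\}}\ 2^my+y'\quad\text{subject to}\quad y+\sum_{i:\,e\in F_i}x_i=1\ \text{ for each element }e .
$$
This is a set partitioning problem in which the full ground set and the empty set have been added to the family. Choose the feasible point $x=0$, $y=y'=1$, and $L=0$. Then $R=2^m+1$, $\delta^*=1$ and $s\le\operatorname{poly}(m)$. The optimum is 0 if an exact cover exists, and $R-1$ otherwise.

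Both $f^*$ and $f^*+1$ are admissible values, so every faithful reformulation has $W\le1/\Delta$. Either guarantee in Observation 3 thus implies $W\le(\kappa-\varepsilon)R+\operatorname{poly}(m)$. If a cover exists, Lemma 4 gives $\hat E\le(1-\varepsilon/\kappa)R+\operatorname{poly}(m)$. If none exists, it gives $\hat E\ge R-1$. For large $m$ these ranges are more than 2 apart, so exact cover would be in $\mathsf P$. $\square$

## Data availability

No data were generated for this work.

## Supplementary Information

### A. Subspaces from smooth label cover

We prove Lemma 2, following the soundness argument of Ref. [15, Sec. 3]. A label cover instance consists of a regular graph on $\mathcal V$ and, for each edge $e=(u,v)$, two maps $\pi_{eu},\pi_{ev}:[D]\to[D']$. A labeling of the vertices by $[D]$ satisfies $e$ if the labels of $u$ and $v$ have the same image.

We use the smooth label cover theorem of Ref. [16], as stated in Ref. [15, Sec. 2]. For all $\zeta,\gamma>0$ there are constants $D$, $D'$ and $t$, with $t$ depending only on $\zeta$, such that it is NP-hard to distinguish fully satisfiable instances from those in which every labeling satisfies less than a fraction $\zeta$ of the edges. The instances have three further properties:

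1. For each vertex $u$ and labels $i\ne i'$, at most a fraction $\gamma$ of the edges at $u$ have $\pi_{eu}(i)=\pi_{eu}(i')$.
2. Every preimage $\pi_{eu}^{-1}(j)$ has at most $t$ elements.
3. A fraction $\alpha$ of the vertices induces at least a fraction $\alpha^2/2$ of the edges.

Choose $\zeta=\tau^8/1024$, which fixes $t$. Then set $\lambda=32t^2/\tau^3$ and $\gamma=\tau^2/(16\lambda^2)$. Define $\mathcal A$ by the equations
$$
\sum_{i\in\pi_{eu}^{-1}(j)}a_u(i)=\sum_{i\in\pi_{ev}^{-1}(j)}a_v(i)\qquad\text{for all }e=(u,v)\text{ and }j\in[D']. \tag{A1}
$$
A satisfying labeling gives a solution made of standard basis vectors.

In the no-case, suppose that $a\in\mathcal A$ has $\mathbb E_u\|a_u\|_2^2\le1$ and $\Pr_u[\|a_u\|_\infty>\tau]>\tau$. Call $u$ *good* if $\|a_u\|_\infty>\tau$ and $\|a_u\|_2^2\le2/\tau$. By Markov's inequality, at least a fraction $\tau/2$ of the vertices are good. They induce at least a fraction $\tau^2/8$ of the edges.

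For a good vertex $u$, let its *long list* contain the labels with $|a_u(i)|\ge\tau/(4t)$, and its *short list* those with $|a_u(i)|\ge\tau/2$. These lists have at most $\lambda$ and $8/\tau^3$ elements, respectively. Discard each edge whose map at a good endpoint is not injective on the long list. By property 1 and a union bound, this removes at most a fraction $\gamma\lambda^2=\tau^2/16$ of all edges. The remaining edges between good vertices therefore make up at least a fraction $\tau^2/16$ of all edges.

Take such an edge $e=(u,v)$. Choose $i$ with $|a_u(i)|>\tau$, and put $j=\pi_{eu}(i)$. The other labels in $\pi_{eu}^{-1}(j)$ are outside the long list, so the left side of Eq. (A1) has modulus greater than $3\tau/4$. On the right side, labels outside the long list contribute at most $\tau/4$, and at most one label is in the long list. That label must therefore exist and belong to the short list of $v$.

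Now label each good vertex independently and uniformly from its short list, and label the other vertices arbitrarily. The expected fraction of satisfied edges is at least $(\tau^2/16)(\tau^3/8)^2=\zeta$, a contradiction. $\square$

### B. Nonnegativity of the Taylor coefficients

Write the function in Eq. (12) as $G(t)=\sum_jG_jt^j$. It is odd, so the even coefficients vanish. We use only $2.75<\kappa<2.76$ and $\kappa(\pi/2-1)=\pi/2$. From
$$
\arcsin t-t=\tfrac16t^3+\tfrac3{40}t^5+\tfrac5{112}t^7+\tfrac{35}{1152}t^9+\tfrac{63}{2816}t^{11}+\cdots
$$
we obtain $G_1=0$ and $G_3,G_5,G_7>0$, as well as
$$
G_9=\kappa\Big(\frac{35}{1152}-\frac{\kappa^2}{1296}\Big)>0,\qquad
G_{11}=\kappa\Big(\frac{63}{2816}-\frac{\kappa^2}{960}\Big)>0 .
$$

For odd $j\ge13$ we use Cauchy's formula. The function $G$ is analytic in the plane cut along the real half-lines $|t|\ge1$, and it extends continuously to each side of the cuts. For $t>1$ we have $\arcsin(t+i0)=\pi/2+i\operatorname{arccosh}t$, and hence
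$$
\operatorname{Im}G(t+i0)=\sin\big(\kappa(t-1)\big)\sinh(\kappa\operatorname{arccosh}t).
$$
Integrate around the disc of radius 2 with the two cuts removed. For odd $j$ the cuts contribute equally, so
$$
G_j=\frac2\pi\int_1^2\frac{\sin(\kappa(t-1))\sinh(\kappa\operatorname{arccosh}t)}{t^{j+1}}\,dt+\frac1{2\pi i}\oint_{|t|=2}\frac{G(t)}{t^{j+1}}\,dt. \tag{B1}
$$

The first integrand is nonnegative because $\kappa<\pi$. On $[1.2,1.9]$ we have $\kappa(t-1)\in[\pi/6,5\pi/6]$ and $\kappa\operatorname{arccosh}t>1.7$. There the sine is at least $1/2$ and the hyperbolic sine is at least $5/2$. For $j\ge13$, the first term of Eq. (B1) is thus at least
$$
\frac5{2\pi}\,\frac{1.2^{-j}-1.9^{-j}}j\ge\frac{0.78}{j}\,1.2^{-j}.
$$

On the circle, write $\arcsin t=a+ib$. Then $4=|t|^2=\sin^2a+\sinh^2b$, so $1<|b|\le\operatorname{arcsinh}2<1.444$. The numbers $b$ and $\operatorname{Im}t$ have the same sign, and $|\operatorname{Im}t|\le2$. Hence $|b-\operatorname{Im}t|<1.444$. Since $|\sin w|\le\cosh(\operatorname{Im}w)$, we get $|G(t)|\le\cosh4<28$. The second term of Eq. (B1) therefore has modulus at most $28\cdot2^{-j}$.

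It follows that $G_j>0$ whenever $(5/3)^j\ge36j$. This holds at $j=13$, where $(5/3)^{13}>765>468$. It then holds for all larger $j$, because $(5/3)^j/j$ is increasing there. $\square$
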